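\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathsf m}
\newcommand{\Sh}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\io}{\mathrm i}
\newcommand{\codim}{\operatorname{codim}}

\title[A short proof of the ergodic dichotomy]{A short proof of the ergodic dichotomy\\ for subspace flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

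\begin{abstract}
Kim, Oh and Wang proved a Hopf-Tsuji-Sullivan dichotomy for directional and subspace flows associated with transverse subgroups of a semisimple real algebraic group. We give a short proof which takes place on the limit set, treats subspaces of all dimensions at once, and uses no ergodic theorem. It also shows that their balanced hypothesis is unnecessary: the flow is ergodic exactly when the Poincar\'e series over some tube around the subspace diverges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random walk is recurrent if and only if its expected number of returns is infinite. The Hopf-Tsuji-Sullivan dichotomy is the counterpart of this fact for the geodesic flow of a hyperbolic manifold. There the Poincar\'e series plays the role of the expected number of returns, and recurrence is moreover equivalent to ergodicity \cite{Sul}. For random walks, the classical proof considers the last visit to the starting point. The aim of this paper is to show that the same idea gives a short proof of the dichotomy in higher rank.

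\subsection*{Background and motivation}
Let $G$ be a connected semisimple real algebraic group. Burger-Landesberg-Lee-Oh \cite{BLLO} obtained a dichotomy for one-parameter diagonal flows on $\Ga\backslash G/M$. Kim-Oh-Wang \cite{KOW} obtained one for subspace flows attached to transverse subgroups of any type. In both papers, recurrence is deduced from the divergence of a Poincar\'e series by the second moment method of Aaronson-Sullivan \cite{AS}. The first and second moments are estimated on different compact sets. To compare them, the measure is assumed to be \emph{balanced}, meaning that the time-integrated correlations of any two bounded sets of positive measure grow at the same rate. In \cite{KOW}, ergodicity is then derived from the Hopf argument and a study of transitivity subgroups. We will need none of these steps.

\subsection*{Flow space}
The notation, which follows \cite{KOW}, is explained in Section \ref{s:pre}. Fix a non-empty set $\theta$ of simple roots, and let $\io$ be the opposition involution. A discrete subgroup $\Ga<G$ is \emph{$\theta$-transverse} if it is
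\begin{itemize}
\item \emph{regular}: $\alpha(\mu(\ga))\to\infty$ as $\ga\to\infty$ in $\Ga$, for each $\alpha\in\theta$; and
\item \emph{antipodal}: distinct points of the limit set $\La_{\theta\cup\io(\theta)}$ are in general position.
\end{itemize}
Throughout, $\Ga$ is Zariski dense and $\theta$-transverse. Its flow space is
$$\Omega_\theta=\Ga\backslash\tilde\Omega_\theta,\qquad \tilde\Omega_\theta=\La_\theta^{(2)}\times\fa_\theta,$$
where $\La_\theta^{(2)}\subset\La_\theta\times\La_{\io(\theta)}$ consists of the pairs in general position. For a linear subspace $W<\fa_\theta$, the group $A_W=\exp W$ acts on $\Omega_\theta$ by translating the last coordinate.

\subsection*{Directional and subspace flows}
The \emph{$W$-conical set} $\La_\theta^W$ consists of those $\xi\in\La_\theta$ for which there are a point $x=\Ga(\xi,\eta,b)\in\Omega_\theta$ and a sequence $w_n\to\infty$ in $W\cap\fa^+$ such that $x\exp w_n$ converges. For $R>0$, put
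$$\Ga_{W,R}=\{\ga\in\Ga:\operatorname{dist}(\mu_\theta(\ga),W)<R\}.$$
A form $\psi\in\fa_\theta^*$ is \emph{$(\Ga,\theta)$-proper} if $\psi(\mu_\theta(\ga))\to+\infty$ as $\ga\to\infty$ in $\Ga$.

\begin{theorem}[Ergodic dichotomy for subspace flows]\label{main}
Let $\Ga<G$ be a Zariski dense $\theta$-transverse subgroup and let $\psi\in\fa_\theta^*$ be $(\Ga,\theta)$-proper. Let $\nu$ be a $(\Ga,\psi)$-conformal measure on $\La_\theta$, let $\nu_\io$ be a $(\Ga,\psi\circ\io)$-conformal measure on $\La_{\io(\theta)}$, and let $\m$ be their Bowen-Margulis-Sullivan measure on $\Omega_\theta$. For every non-zero linear subspace $W<\fa_\theta$, exactly one of the following two cases occurs.

The first case:
\begin{enumerate}
\item $\sum_{\ga\in\Ga_{W,R}}e^{-\psi(\mu_\theta(\ga))}=\infty$ for some $R>0$;
\item $\nu(\La_\theta^W)=1=\nu_\io(\La_{\io(\theta)}^{\io(W)})$;
\item $(\Omega_\theta,A_W,\m)$ is completely conservative;
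\item $(\Omega_\theta,A_W,\m)$ is ergodic.
\end{enumerate}

The second case:
\begin{enumerate}
\item $\sum_{\ga\in\Ga_{W,R}}e^{-\psi(\mu_\theta(\ga))}<\infty$ for all $R>0$;
\item $\nu(\La_\theta^W)=0=\nu_\io(\La_{\io(\theta)}^{\io(W)})$;
\item $(\Omega_\theta,A_W,\m)$ is completely dissipative;
\item $(\Omega_\theta,A_W,\m)$ is not ergodic.
\end{enumerate}
\end{theorem}

Properties with the same number exclude each other. Hence the four properties in each case are equivalent, and the first case is also equivalent to $\max(\nu(\La_\theta^W),\nu_\io(\La_{\io(\theta)}^{\io(W)}))>0$. Directional flows are the case $W=\R u$ with $u\in\fa_\theta^+-\{0\}$. Thus Theorem \ref{main} contains Theorems 1.1 and 1.3 of \cite{KOW}.

\begin{remark}
\begin{enumerate}
\item In \cite{KOW}, the implication $(1)\Rightarrow(2)$ in the first case is proved for balanced $\m$. To our knowledge, it is new without this hypothesis when $W\neq\fa_\theta$.
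\item For $W=\fa_\theta$, no such hypothesis was needed; see \cite{LO,CZZ,KOW2}, and \cite{BCZZ} for general convergence groups.
\item When $\theta$ is the set of all simple roots, the theorem of \cite{BLLO} also applies to groups which are not transverse. We do not treat those groups.
\end{enumerate}
\end{remark}

\subsection*{The case of $\theta$-Anosov subgroups}
If $\Ga$ is $\theta$-Anosov, each $u$ in the interior of the limit cone $\cL_\theta$ determines a form $\psi_u$ and a measure $\m_u$ (see Section \ref{s:anosov}). With Sambarino's local mixing theorem, which is also the input in \cite{KOW}, we recover \cite[Thm.~1.6]{KOW}.

\begin{theorem}[Codimension dichotomy]\label{anosov}
Let $\Ga<G$ be Zariski dense and $\theta$-Anosov, let $u\in\operatorname{int}\cL_\theta$, and let $W<\fa_\theta$ be a linear subspace containing $u$. Then $(\Omega_\theta,A_W,\m_u)$ is in the first case of Theorem \ref{main} if and only if $\codim W\le2$.
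\end{theorem}

\subsection*{On the proof}
We replace the flow by the action of $\Ga$ on $\La_\theta^{(2)}\times\fa_\theta/W$. There are two main steps.

Suppose that the non-conical points have positive measure. Take a set of positive measure whose points lie in boundedly many shadows of elements of a wide tube. For each $\ga$ in a narrower tube, move this set into the shadow of $\ga$. The resulting sets have bounded multiplicity, so the series converges (Theorem \ref{series}).

In the divergent case, recurrence and a density lemma show that an invariant set depends on neither endpoint. It is then described by one function on $\fa_\theta/W$, which has every Jordan projection as a period and is therefore constant (Proposition \ref{ergodic}).

Apart from the structure theory of $G$ and basic measure theory, the proof of Theorem \ref{main} quotes only Benoist's results in Theorem \ref{benoist}. Several of its ideas have earlier sources. An elementary proof that divergence implies full measure of the conical set was given for Kleinian groups by Tukia \cite{Tuk}; see also \cite[Sec.~3]{MYJ}. This is the closest precedent for the first step. Our shadows are those of Blayac-Canary-Zhu-Zimmer \cite{BCZZ}, which go back to Quint \cite{Q}. The lemmas of Section \ref{s:shadow} are variants of known properties of such shadows, and a form of Lemma \ref{two} appears in \cite[Lem.~3.1]{ELO}. Bader-Furman \cite{BF} combined Lebesgue differentiation with Poincar\'e recurrence to prove double ergodicity for hyperbolic groups, and the second step adapts this combination to infinite measure. The use of Benoist's density theorem in the extra coordinate is as in \cite{BLLO,KOW}.

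\section{Preliminaries}\label{s:pre}

In this section, we fix notation and record a symmetry between the two endpoints.

Let $P=MAN$ be a minimal parabolic subgroup of $G$, let $\fa^+\subset\fa=\log A$ be the corresponding closed Weyl chamber, and let $\Pi$ be the set of simple roots. Choose a maximal compact subgroup $K$ with $G=KA^+K$, where $A^+=\exp\fa^+$. The Cartan projection $\mu$ is defined by $g\in K\exp(\mu(g))K$. If $w_0\in K$ represents the longest Weyl element, then $\io=-\operatorname{Ad}_{w_0}$ on $\fa$. We use the norm given by the Killing form; another norm would only change the value of $R$ in Theorem \ref{main}.

Let $P_\theta\supset P$ be the standard parabolic subgroup of type $\theta$, so that $P_\Pi=P$, and let $\F_\theta=G/P_\theta$. Let $p_\theta$ be the orthogonal projection onto $\fa_\theta=\bigcap_{\alpha\in\Pi-\theta}\ker\alpha$, and put $\mu_\theta=p_\theta\circ\mu$. It takes values in $\fa_\theta^+=\fa_\theta\cap\fa^+$, and for $g\in G$ and $\alpha\in\theta$,
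\begin{equation}\label{mu}
\io(\mu_{\io(\theta)}(g))=\mu_\theta(g^{-1}),\qquad \alpha(\mu_\theta(g))\ge\alpha(\mu(g)).
\end{equation}
The inequality holds because $p_\theta$ is the average over the group generated by the reflections in $\Pi-\theta$, and for $w$ in this group $\alpha\circ w-\alpha$ is a non-negative combination of simple roots.

\subsection*{Busemann maps and Gromov products}
For $g\in G$ and $\xi=kP_\theta$ with $k\in K$, write $gk\in K\exp(v)N$ and put $\sigma_\theta(g,\xi)=p_\theta(v)$. This is well defined \cite[Lem.~6.1]{Q}. It is continuous, vanishes for $g\in K$, and satisfies $\sigma_\theta(gh,\xi)=\sigma_\theta(g,h\xi)+\sigma_\theta(h,\xi)$. We write
$$\beta^\theta_\xi(g)=\sigma_\theta(g,g^{-1}\xi)=-\sigma_\theta(g^{-1},\xi)$$
for the Busemann map denoted by $\beta^\theta_\xi(e,g)$ in \cite{KOW}. The index $\theta$ is usually dropped from $\sigma$ and $\beta$. Thus
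\begin{equation}\label{cocycle}
\beta_\xi(gh)=\beta_\xi(g)+\beta_{g^{-1}\xi}(h).
\end{equation}
A pair in $\F_\theta\times\F_{\io(\theta)}$ is \emph{in general position} if it has the form $(\xi,\eta)=(gP_\theta,gw_0P_{\io(\theta)})$. Its Gromov product $\cG(\xi,\eta)=\beta_\xi^\theta(g)+\io(\beta_\eta^{\io(\theta)}(g))$ does not depend on the choice of $g$. It is continuous, and by \eqref{cocycle}, for all $h\in G$,
\begin{equation}\label{gromov}
\cG(h\xi,h\eta)-\cG(\xi,\eta)=\sigma_\theta(h,\xi)+\io(\sigma_{\io(\theta)}(h,\eta)).
\end{equation}

\subsection*{Limit sets}
The limit set $\La_\theta$ consists of all limits of sequences $k_nP_\theta$, where $k_n\in K$, $\ga_n\in\Ga\cap k_nA^+K$ and $\min_{\alpha\in\theta}\alpha(\mu(\ga_n))\to\infty$. An element $\ga$ is \emph{loxodromic} if $\ga\in g\exp(\lambda(\ga))Mg^{-1}$ for some $g\in G$ and $\lambda(\ga)\in\operatorname{int}\fa^+$. Its attracting fixed point $\xi=gP_\theta$ satisfies $\sigma(\ga,\xi)=p_\theta(\lambda(\ga))$.

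\begin{theorem}[Benoist \cite{B1,B2}]\label{benoist}
Let $\Ga<G$ be discrete and Zariski dense.
\begin{enumerate}
\item For each non-empty $\theta\subset\Pi$, the set $\La_\theta$ is the unique $\Ga$-minimal subset of $\F_\theta$. It contains the attracting fixed points of the loxodromic elements of $\Ga$.
\item The vectors $\lambda(\ga)$, for loxodromic $\ga\in\Ga$, generate a dense subgroup of $\fa$.
\end{enumerate}
\end{theorem}

Put $\Theta=\theta\cup\io(\theta)$ and $\La=\La_\Theta$. Since $\mu(\ga^{-1})=\io(\mu(\ga))$, regularity holds for all $\alpha\in\Theta$. By antipodality, the image of $\xi\in\La$ in $\F_\theta$ and the image of $\eta\in\La$ in $\F_{\io(\theta)}$ are in general position exactly when $\xi\ne\eta$. So the projections of $\La$ onto $\La_\theta$ and $\La_{\io(\theta)}$ are injective. We identify both sets with $\La$, and $\La_\theta^{(2)}$ with the set $\La^{(2)}$ of pairs of distinct points. By Zariski density, $\Ga$ has no finite orbit in $\La$. Being minimal, $\La$ has no isolated point.

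\subsection*{Bowen-Margulis-Sullivan measures}
The action of $\Ga$ on $\tilde\Omega_\theta$ is
$$\ga(\xi,\eta,b)=(\ga\xi,\ga\eta,b+\sigma(\ga,\xi)).$$
It is properly discontinuous; this is reproved after Lemma \ref{two}. A Borel probability measure $\nu$ on $\La$ is \emph{$(\Ga,\psi)$-conformal} if
\begin{equation}\label{conf}
\nu(\ga E)=\int_Ee^{-\psi(\sigma(\ga,\xi))}\,d\nu(\xi)\quad\text{for all $\ga\in\Ga$ and Borel $E\subset\La$.}
\end{equation}
It has full support by minimality. From now on, $\psi,\nu,\nu_\io$ and $W$ are as in Theorem \ref{main}. By \eqref{gromov}, the Radon measure $e^{\psi(\cG(\xi,\eta))}d\nu(\xi)\,d\nu_\io(\eta)\,db$ on $\tilde\Omega_\theta$ is $\Ga$-invariant, and $\m$ is the induced measure on $\Omega_\theta$.

A Borel set $O\subset\Omega_\theta$ is \emph{wandering} if $\int_W\one_O(x\exp w)\,dw<\infty$ for almost all $x\in O$. The flow is \emph{completely conservative} if all wandering sets are null. It is \emph{completely dissipative} if countably many wandering sets cover $\Omega_\theta$ up to a null set.

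We abbreviate
$$|\ga|=\psi(\mu_\theta(\ga)).$$
By properness, $\{\ga\in\Ga:|\ga|\le L\}$ is finite for every $L$.

\subsection*{Symmetry}
The data $(\io(\theta),\psi\circ\io,\nu_\io,\nu,\io(W))$ satisfy the same hypotheses as $(\theta,\psi,\nu,\nu_\io,W)$. By \eqref{mu}, they give the same series, after the substitution $\ga\mapsto\ga^{-1}$. By \eqref{gromov}, the map
\begin{equation}\label{flip}
(\xi,\eta,b)\mapsto\big(\eta,\xi,\io(\cG(\xi,\eta)-b)\big)
\end{equation}
is a $\Ga$-equivariant homeomorphism $\tilde\Omega_\theta\to\tilde\Omega_{\io(\theta)}$. It preserves the measures and takes $A_W$-orbits to $A_{\io(W)}$-orbits. ``By symmetry'' will refer to this exchange.

\section{Shadows}\label{s:shadow}

In this section, we prove the three properties of shadows that we need.

Fix a metric $d$ on $\F_\Theta$, and let $B(x,\e)$ denote the open ball in $\La$. For $\ga\in\Ga$, choose $k_\ga\in K$ with $\ga\in k_\ga A^+K$, and a point $x_\ga\in\La$ nearest to $k_\ga P_\Theta$. By regularity, $d(x_\ga,k_\ga P_\Theta)\to0$ as $\ga\to\infty$, and $k_\ga P_\Theta$ is independent of the choice of $k_\ga$ for all but finitely many $\ga$. The \emph{shadow} of $\ga$ is
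$$\Sh_\e(\ga)=\ga\big(\La-B(x_{\ga^{-1}},\e)\big).$$
It grows as $\e$ decreases, and it is the same set for $\theta$ and for $\io(\theta)$.

\begin{lemma}[Contraction]\label{contract}
Let $\e>0$.
\begin{enumerate}
\item There is $C_\e>0$ such that $\|\sigma(\ga,\zeta)-\mu_\theta(\ga)\|\le C_\e$ whenever $d(\zeta,x_{\ga^{-1}})\ge\e$. Equivalently, $\|\beta_\xi(\ga)-\mu_\theta(\ga)\|\le C_\e$ for $\xi\in\Sh_\e(\ga)$.
\item As $\ga\to\infty$, we have $d(\xi,x_\ga)\to0$ uniformly in $\xi\in\Sh_\e(\ga)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ga_n\to\infty$ and $d(\zeta_n,x_{\ga_n^{-1}})\ge\e$. It suffices to find a subsequence along which $\sigma(\ga_n,\zeta_n)-\mu_\theta(\ga_n)$ is bounded and $d(\ga_n\zeta_n,x_{\ga_n})\to0$. Write $\ga_n=k_na_n\ell_n\in KA^+K$. We may assume that $k_n\to k$, $\ell_n\to\ell$ and $\zeta_n\to\zeta$. Then $x_{\ga_n}\to kP_\Theta$ and $x_{\ga_n^{-1}}\to\ell^{-1}w_0P_\Theta$.

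The last point lies in $\La$ and differs from $\zeta$. By antipodality, $\ell\zeta$ lies in the open cell $\check N_\Theta P_\Theta$, where $\check N_\Theta$ is the unipotent radical of the parabolic subgroup opposite to $P_\Theta$. So for large $n$ we have $\ell_n\zeta_n=u_nP_\Theta$ with $u_n$ bounded in $\check N_\Theta$. By regularity, $u_n':=a_nu_na_n^{-1}\to e$. Hence $\ga_n\zeta_n=k_nu_n'P_\Theta\to kP_\Theta$, and
\begin{align*}
\sigma(\ga_n,\zeta_n)&=\sigma(u_n'a_n,P_\theta)-\sigma(u_n,P_\theta)\\
&=\mu_\theta(\ga_n)+\sigma(u_n',P_\theta)-\sigma(u_n,P_\theta).
\end{align*}
The last two terms are bounded.
\end{proof}

Together with \eqref{conf}, this gives
\begin{equation}\label{measure}
\nu(\ga E)\asymp e^{-|\ga|}\nu(E)\quad\text{for Borel }E\subset\La-B(x_{\ga^{-1}},\e),
\end{equation}
with implied constants independent of $\ga$ and $E$. In particular, $\nu(\Sh_\e(\ga))\ll e^{-|\ga|}$.

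\begin{lemma}[Change of viewpoint]\label{view}
For each $\e>0$, there is a finite set $H_\e\subset\Ga$ such that
$$\Sh_\e(\ga h)\subset\ga\,\Sh_{\e/2}(h)\quad\text{whenever }|\ga|\le|\ga h|\text{ and }h\notin H_\e.$$
\end{lemma}

\begin{proof}
The inclusion holds if $d(x_{(\ga h)^{-1}},x_{h^{-1}})\le\e/2$. Suppose that this distance exceeds $\e/2$ and that $|\ga|\le|\ga h|$. We show that $h$ lies in a finite set depending only on $\e$.

Fix three points of $\La$, and let $2\e_0$ be the least distance between them. One of them, say $\zeta$, is at distance at least $\e_0$ from both $x_h$ and $x_{\ga^{-1}}$. Since $h^{-1}\zeta\in\Sh_{\e_0}(h^{-1})$, Lemma \ref{contract}(2) gives $d(h^{-1}\zeta,x_{h^{-1}})<\e/4$ for $h$ outside a finite set. Then $d(h^{-1}\zeta,x_{(\ga h)^{-1}})>\e/4$, so Lemma \ref{contract}(1) applies to all three terms of
$$\sigma(\ga,\zeta)=\sigma(\ga h,h^{-1}\zeta)+\sigma(h^{-1},\zeta).$$
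We get $|\ga|=|\ga h|+|h^{-1}|+O_\e(1)$. Hence $|h^{-1}|$ is bounded above in terms of $\e$.
\end{proof}

\begin{lemma}[Density points]\label{density}
Suppose that $\nu$ has no atoms, and let $E\subset\La$ be Borel. For $\nu$-almost every $\xi\in E$ and every $\e>0$, we have $\nu(\ga^{-1}E)\to1$ as $\ga\to\infty$ subject to $\xi\in\Sh_\e(\ga)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$, and call $\ga$ \emph{bad} if $\nu(\ga^{-1}E)\le1-2\delta$. It suffices to show, for all small $\e$, that the set $E'$ of points of $E$ lying in $\Sh_\e(\ga)$ for infinitely many bad $\ga$ is null. We may assume that all $\e$-balls have measure at most $\delta$. Then \eqref{measure} gives
$$\nu(\Sh_\e(\ga)-E)\gg e^{-|\ga|}\quad\text{for bad }\ga.$$

Let $U\supset E$ be open. By Lemma \ref{contract}(2), the shadows $\Sh_\e(\ga)\subset U$ with $\ga$ bad cover $E'$. List these $\ga$ in order of non-decreasing $|\ga|$, and keep $\ga$ if its shadow is disjoint from the shadows already kept. Every listed shadow is then of the form $\Sh_\e(\ga h)$, where $\ga$ is kept, $|\ga|\le|\ga h|$, and $\Sh_\e(\ga h)$ meets $\Sh_\e(\ga)$.

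Choose a finite set $H\supset H_\e$ such that $\operatorname{diam}\Sh_{\e/2}(h)<\e/2$ for $h\notin H$. If $h\notin H$, then by Lemma \ref{view} the set $\ga^{-1}\Sh_\e(\ga h)$ has diameter less than $\e/2$. It meets $\La-B(x_{\ga^{-1}},\e)$, so $\Sh_\e(\ga h)\subset\Sh_{\e/2}(\ga)$. Thus the listed shadows attached to a kept $\ga$ are covered by $\Sh_{\e/2}(\ga)$ and at most $\#H$ other shadows, each of measure $\ll e^{-|\ga|}$. Therefore
$$\nu(E')\ll\sum_{\ga\text{ kept}}e^{-|\ga|}\ll\sum_{\ga\text{ kept}}\nu(\Sh_\e(\ga)-E)\le\nu(U-E).$$
The implied constants do not depend on $U$, and $\nu(U-E)$ can be made arbitrarily small.
\end{proof}

\section{Recurrence for transverse subgroups}

In this section, we express conical sets and recurrence in terms of shadows.

\begin{lemma}\label{two}
For each compact $Q\subset\La^{(2)}$, there are $\e,C>0$ with the following property. If $(\xi,\eta)$ and $\ga^{-1}(\xi,\eta)$ both lie in $Q$, then at least one of the following holds:
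\begin{itemize}
\item[$(+)$] $\xi\in\Sh_\e(\ga)$ and $\|\beta_\xi(\ga)-\mu_\theta(\ga)\|\le C$;
\item[$(-)$] $\eta\in\Sh_\e(\ga)$ and $\|\beta_\xi(\ga)+\mu_\theta(\ga^{-1})\|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $2\e$ be the minimum of $d$ on $Q$. The points $\ga^{-1}\xi$ and $\ga^{-1}\eta$ cannot both lie in $B(x_{\ga^{-1}},\e)$, so $\xi$ or $\eta$ lies in $\Sh_\e(\ga)$. If $\xi$ does, then Lemma \ref{contract}(1) gives $(+)$. If $\eta$ does, then the same lemma for $\io(\theta)$ and \eqref{mu} give $\io(\beta_\eta^{\io(\theta)}(\ga))=\mu_\theta(\ga^{-1})+O(1)$. Since $\cG$ is bounded on $Q$, the sum $\beta_\xi(\ga)+\io(\beta_\eta^{\io(\theta)}(\ga))$ is bounded by \eqref{gromov}. This gives $(-)$.
\end{proof}

The last coordinate of $\ga^{-1}(\xi,\eta,b)$ is $b-\beta_\xi(\ga)$. So Lemma \ref{two} shows that $\Ga$ acts properly discontinuously on $\tilde\Omega_\theta$.

Now consider the space of $A_W$-orbits in $\tilde\Omega_\theta$ and its $\Ga$-invariant Radon measure:
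$$Z=\La^{(2)}\times\fa_\theta/W,\qquad d\m_Z=e^{\psi(\cG(\xi,\eta))}d\nu(\xi)\,d\nu_\io(\eta)\,dv.$$
The measure $\m_Z$ has full support. We call $z\in Z$ \emph{recurrent} if some compact subset of $Z$ contains $\ga^{-1}z$ for infinitely many $\ga\in\Ga$.

\begin{lemma}[Conical points and recurrence]\label{conical}\leavevmode
\begin{enumerate}
\item A point $\xi$ lies in $\La_\theta^W$ if and only if, for some $\e,R>0$, it lies in $\Sh_\e(\ga)$ for infinitely many $\ga\in\Ga_{W,R}$.
\item A point $(\xi,\eta,v)\in Z$ is recurrent if and only if $\xi\in\La_\theta^W$ or $\eta\in\La_{\io(\theta)}^{\io(W)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\xi\in\Sh_\e(\ga_n)$ for distinct $\ga_n\in\Ga_{W,R}$. Take any $\eta\ne\xi$ and $b\in\fa_\theta$. By Lemma \ref{contract}(2), $x_{\ga_n}\to\xi$, so $\eta$ eventually stays away from $x_{\ga_n}$. The same lemma for $\ga_n^{-1}$ gives $d(\ga_n^{-1}\eta,x_{\ga_n^{-1}})\to0$. Hence $\ga_n^{-1}(\xi,\eta)$ is precompact in $\La^{(2)}$. Let $w_n$ be the orthogonal projection of $\mu_\theta(\ga_n)$ to $W$. By \eqref{mu}, $\alpha(w_n)\to\infty$ for all $\alpha\in\theta$, so $w_n\in\fa^+$ for large $n$. By Lemma \ref{contract}(1), the sequence $\ga_n^{-1}(\xi,\eta,b+w_n)$ is precompact in $\tilde\Omega_\theta$. Thus $\xi\in\La_\theta^W$, and every point of $Z$ with first coordinate $\xi$ is recurrent.

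Conversely, let $\xi\in\La_\theta^W$. Then some sequence $\ga_n^{-1}(\xi,\eta,b+w_n)$ is precompact, with $w_n\to\infty$ in $W\cap\fa^+$. So $\beta_\xi(\ga_n)=w_n+O(1)$ and $\ga_n\to\infty$. Apply Lemma \ref{two}. As $w_n$ and $\mu_\theta(\ga_n^{-1})$ lie in the pointed cone $\fa^+$, their sum tends to infinity, so $(-)$ fails for large $n$. Then $(+)$ gives $\xi\in\Sh_\e(\ga_n)$ and $\ga_n\in\Ga_{W,R}$ for a fixed $R$. This proves (1), and by symmetry also the ``if'' part of (2).

Finally, let $\ga_n^{-1}(\xi,\eta,v)$ be precompact in $Z$, with distinct $\ga_n$. Then $\beta_\xi(\ga_n)$ is bounded modulo $W$. If $(+)$ holds infinitely often, then $\xi\in\La_\theta^W$ by (1). Otherwise $(-)$ holds infinitely often, and then $\eta\in\La_{\io(\theta)}^{\io(W)}$ by \eqref{mu} and (1) for $\io(\theta)$.
\end{proof}

\section{Conical sets and Poincar\'e series}

In this section, we show that the series alone decides the measure of the conical sets.

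\begin{theorem}\label{series}
If $\sum_{\ga\in\Ga_{W,R}}e^{-|\ga|}<\infty$ for all $R>0$, then $\nu(\La_\theta^W)=0=\nu_\io(\La_{\io(\theta)}^{\io(W)})$. Otherwise both measures equal $1$, and $\nu$ and $\nu_\io$ have no atoms.
\end{theorem}

\begin{proof}
By symmetry, it suffices to treat $\nu$. Recall that $\nu(\Sh_\e(\ga))\ll e^{-|\ga|}$. By Lemma \ref{conical}(1), no point of $\La_\theta^W$ is an atom, and the first assertion follows from the easy half of the Borel-Cantelli lemma. It remains to assume that $E=\La-\La_\theta^W$ has positive measure, and to prove that the series converges for every $R$.

The set $E$ is $\Ga$-invariant by definition, so $\nu|_E$ has full support. Take two points of $\La$ and let $4\e$ be their distance. Every $\e$-ball misses the $\e$-ball around one of them. So there is $c>0$ with
$$\nu(E-B(x,\e))\ge2c\quad\text{for all }x\in\La.$$
Given $R$, put $R'=2R+2C_\e+C_{\e/2}$ and
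$$E_n=\big\{\zeta\in E:\ \zeta\in\Sh_{\e/2}(h)\text{ for at most $n$ elements }h\in\Ga_{W,R'}\big\}.$$
These sets increase to $E$ by Lemma \ref{conical}(1). Fix $n$ with $\nu(E-E_n)\le c$, and put
$$T_\ga=\ga\big(E_n-B(x_{\ga^{-1}},\e)\big)\subset\Sh_\e(\ga).$$
By \eqref{measure}, $\nu(T_\ga)\gg e^{-|\ga|}$.

We claim that each $\xi\in\La$ lies in $T_\ga$ for at most $n+\#H_\e$ elements $\ga\in\Ga_{W,R}$. Among these elements, if there are any, choose $\ga$ with $|\ga|$ minimal. Then $\zeta=\ga^{-1}\xi$ lies in $E_n$. Let $\ga h$ be any of these elements with $h\notin H_\e$. Lemma \ref{view} gives $\zeta\in\Sh_{\e/2}(h)$. By \eqref{cocycle},
$$\beta_\zeta(h)=\beta_\xi(\ga h)-\beta_\xi(\ga).$$
Applying Lemma \ref{contract}(1) to the three terms, we get $h\in\Ga_{W,R'}$. Since $\zeta\in E_n$, there are at most $n$ such $h$, which proves the claim. Consequently,
\[\sum_{\ga\in\Ga_{W,R}}e^{-|\ga|}\ll\sum_{\ga\in\Ga_{W,R}}\nu(T_\ga)\le n+\#H_\e.\qedhere\]
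\end{proof}

\section{Ergodicity of subspace flows}

In this section, we finish the proof of Theorem \ref{main}. In the next two propositions, we assume that the series diverges for some $R$. Then almost every point of $Z$ is recurrent, by Theorem \ref{series} and Lemma \ref{conical}(2).

\subsection*{Forward recurrence}
We first show that points return to measurable sets, and do so in the direction of $\xi$.

\begin{proposition}\label{forward}
Let $Y\subset Z$ be a precompact Borel set. There is $\e>0$ such that, for almost every $z=(\xi,\eta,v)\in Y$, infinitely many $\ga\in\Ga$ satisfy $\ga^{-1}z\in Y$ and $\xi\in\Sh_\e(\ga)$.
\end{proposition}

\begin{proof}
Take $\e$ and $C$ from Lemma \ref{two}, for a compact set containing the projection of $Y$ to $\La^{(2)}$. For $L\in\mathbb N$, let
$$D_L=\{z=(\xi,\eta,v)\in Y:\ \psi(\beta_\xi(\ga))\le L\text{ whenever }\ga^{-1}z\in Y\}.$$
In case $(-)$, the number $\psi(\beta_\xi(\ga))$ is uniformly bounded above. So each $z\in Y$ for which the conclusion fails lies in some $D_L$, and it suffices to show that $D_L$ is null.

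If $z$ and $\ga^{-1}z$ both lie in $D_L$, then $|\psi(\beta_\xi(\ga))|\le L$, because $\beta_{\ga^{-1}\xi}(\ga^{-1})=-\beta_\xi(\ga)$. By Lemma \ref{two}, $|\ga|$ or $|\ga^{-1}|$ is at most $L+C\|\psi\|$. Hence $\sum_\ga\one_{D_L}(\ga z)$ is bounded on $Z$. For every compact $Y'\subset Z$, the invariance of $\m_Z$ now gives
$$\int_{D_L}\sum_{\ga\in\Ga}\one_{Y'}(\ga^{-1}z)\,d\m_Z(z)=\int_{Y'}\sum_{\ga\in\Ga}\one_{D_L}(\ga z)\,d\m_Z(z)<\infty.$$
So almost no point of $D_L$ is recurrent, and $D_L$ is null.
\end{proof}

\subsection*{Invariant sets}

\begin{proposition}\label{ergodic}
The action of $\Ga$ on $(Z,\m_Z)$ is ergodic.
\end{proposition}

\begin{proof}
Let $X\subset Z$ be a $\Ga$-invariant Borel set.

\smallskip
\noindent\textbf{Step 1: $X$ depends on neither endpoint.}
We use the coordinates $(\xi,y)$ on $Z$, where
$$y=(\eta,\,v-\cG(\xi,\eta))\in\La\times\fa_\theta/W.$$
In these coordinates, $\m_Z$ is equivalent to $\nu\otimes\nu_\io\otimes\operatorname{Leb}$. By \eqref{gromov}, the action of $\Ga$ is diagonal: $\ga(\xi,y)=(\ga\xi,\ga y)$, where $\ga(\eta,v')=(\ga\eta,v'-\io(\sigma_{\io(\theta)}(\ga,\eta)))$. So the slices $E_y=\{\xi:(\xi,y)\in X\}$ satisfy $\ga E_y=E_{\ga y}$.

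Let $\delta>0$, and let $Y$ be any precompact Borel subset of
$$\{(\xi,y)\in X:\nu(E_y)\le1-\delta\}.$$
By Proposition \ref{forward}, for almost every $(\xi,y)\in Y$ there are infinitely many $\ga$ with
$$\xi\in\Sh_\e(\ga)\quad\text{and}\quad\nu(\ga^{-1}E_y)=\nu(E_{\ga^{-1}y})\le1-\delta.$$
For each fixed $y$, Lemma \ref{density} says that this happens only for a null set of $\xi\in E_y$. By Fubini's theorem, $Y$ is null. It follows that $f_-(y):=\nu(E_y)$ is $0$ or $1$ for almost every $y$, and that $\one_X(\xi,y)=f_-(y)$ almost everywhere.

By symmetry (see \eqref{flip}), $\one_X$ also agrees almost everywhere with a Borel function $f_+$ of $(\xi,v)$. Thus, almost everywhere,
\begin{equation}\label{both}
\one_X(\xi,\eta,v)=f_+(\xi,v)=f_-(\eta,v-\cG(\xi,\eta)).
\end{equation}

\smallskip
\noindent\textbf{Step 2: Jordan projections are periods.}
By \eqref{both} and Fubini's theorem, there is $\eta_0\in\La$ such that $\Phi=f_-(\eta_0,\cdot)$ satisfies
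$$f_+(\xi,v)=\Phi(v-\cG(\xi,\eta_0))\quad\text{for almost all }(\xi,v).$$
The vectors $p\in\fa_\theta$ with $\Phi(\cdot+p)=\Phi$ almost everywhere form a closed subgroup $\operatorname{Per}\Phi$. For $\ga\in\Ga$, the invariance of $X$ gives $f_+(\ga\xi,v+\sigma(\ga,\xi))=f_+(\xi,v)$ almost everywhere. Hence
\begin{equation}\label{period}
\sigma(\ga,\xi)-\cG(\ga\xi,\eta_0)+\cG(\xi,\eta_0)\in\operatorname{Per}\Phi
\end{equation}
for $\nu$-almost all $\xi$. The left side is continuous in $\xi$ and $\nu$ has full support, so \eqref{period} holds for all $\xi\in\La-\{\eta_0,\ga^{-1}\eta_0\}$.

Let $\ga\in\Ga$ be loxodromic, with attracting fixed point $\xi\in\La$. Since $\Ga$ does not fix $\xi$, we may conjugate $\ga$ in $\Ga$ so that $\xi\ne\eta_0$; this does not change $\lambda(\ga)$. Then \eqref{period} reads $p_\theta(\lambda(\ga))\in\operatorname{Per}\Phi$. By Theorem \ref{benoist}(2), $\operatorname{Per}\Phi=\fa_\theta$. So $\Phi$, and hence $\one_X$, is constant almost everywhere.
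\end{proof}

\subsection*{Proof of Theorem \ref{main}}
In both cases, (2) follows from (1) by Theorem \ref{series}. The $A_W$-invariant Borel subsets of $\Omega_\theta$ correspond to the $\Ga$-invariant Borel subsets of $Z$, and null sets correspond to null sets. So the flow is ergodic if and only if $(Z,\Ga,\m_Z)$ is. Below, $x\in\Omega_\theta$ and $z\in Z$ denote the images of a point $\tilde x\in\tilde\Omega_\theta$.

Suppose that the series diverges for some $R$. Proposition \ref{ergodic} gives (4). To prove (3), let $O\subset\Omega_\theta$ be a Borel set of positive measure. Choose a precompact Borel set $\tilde O$ of positive measure in its preimage. Put $f(z)=\int_W\one_{\tilde O}(\tilde x\exp w)\,dw$. By proper discontinuity, $\sum_\ga\one_{\ga\tilde O}$ is bounded, so
$$\int_W\one_O(x\exp w)\,dw\gg\sum_{\ga\in\Ga}f(\ga^{-1}z).$$
By Proposition \ref{forward} applied to the sets $\{f\ge1/n\}$, the right side is infinite for almost all $z$ with $f(z)>0$, and hence for almost all $\tilde x\in\tilde O$. So $O$ is not wandering.

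Suppose now that the series converges for all $R$. By (2) and Lemma \ref{conical}(2), almost every $z$ is non-recurrent. Take such a $z$ and a compact set $\tilde O\subset\tilde\Omega_\theta$. The orbit $\tilde xA_W$ meets $\ga\tilde O$ for only finitely many $\ga$, and each intersection is compact. Hence every compact subset of $\Omega_\theta$ is wandering, which gives (3). If the action on $Z$ were ergodic, almost every $\Ga$-orbit would be dense, since $\m_Z$ has full support and $Z$ is second countable. But $Z$ has no isolated points, and a non-recurrent orbit is closed and discrete. This gives (4). \qed

\section{Dichotomy for Anosov subgroups}\label{s:anosov}

In this section, we deduce Theorem \ref{anosov}. We begin with a criterion that holds in the generality of Theorem \ref{main}.

\begin{corollary}\label{green}
Let $F\in C_c(Z)$ be non-negative and non-zero. The first case of Theorem \ref{main} occurs if and only if
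$$\sum_{\ga\in\Ga}\int_ZF(z)F(\ga^{-1}z)\,d\m_Z(z)=\infty.$$
\end{corollary}

\begin{proof}
In the first case, apply Proposition \ref{forward} to $\{F\ge\frac12\max F\}$. For the converse, let $Y$ be the support of $F$. By Lemma \ref{two}, there are $\e,R>0$ such that, for $(\xi,\eta,v)\in Y\cap\ga Y$, either $\ga\in\Ga_{W,R}$ and $\xi\in\Sh_\e(\ga)$, or $\ga^{-1}\in\Ga_{W,R}$ and $\eta\in\Sh_\e(\ga)$. Therefore, by \eqref{measure} and symmetry,
\[\sum_{\ga\in\Ga}\m_Z(Y\cap\ga Y)\ll\sum_{\ga\in\Ga_{W,R}}\Big(\nu(\Sh_\e(\ga))+\nu_\io(\Sh_\e(\ga^{-1}))\Big)\ll\sum_{\ga\in\Ga_{W,R}}e^{-|\ga|}.\qedhere\]
\end{proof}

A finitely generated group $\Ga<G$ is \emph{$\theta$-Anosov} if $\min_{\alpha\in\theta}\alpha(\mu(\ga))$ grows at least linearly in the word length of $\ga$. Such a group is $\theta$-transverse. Let $\Ga$ be Zariski dense and $\theta$-Anosov, and let $u$ be an interior point of the asymptotic cone $\cL_\theta$ of $\mu_\theta(\Ga)$. There is a unique form $\psi_u$ tangent at $u$ to the $\theta$-growth indicator of $\Ga$. It is $(\Ga,\theta)$-proper, $\psi_u(u)>0$, and there are unique conformal measures for $\psi_u$ and $\psi_u\circ\io$ on the limit sets \cite{Sam,KOW2}. Their Bowen-Margulis-Sullivan measure is $\m_u$.

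For $W\ni u$, put $\tilde\Omega'=\La^{(2)}\times\fa_\theta/(W\cap\ker\psi_u)$, and define $\tilde\m'$ on it by the same formula as $\m_Z$. For $f\in C_c(\tilde\Omega')$, let
$$I_f(t)=\sum_{\ga\in\Ga}\int_{\tilde\Omega'}f(x)\,f(\ga^{-1}x\exp tu)\,d\tilde\m'(x).$$
This function is even. It is continuous, since the sum is locally finite by Lemma \ref{two} and the properness of $\psi_u$. We quote the local mixing theorem in the form recorded in \cite[Sec.~10]{KOW}, lifted to $\tilde\Omega'$.

\begin{theorem}[{Sambarino \cite[Thm.~2.5.2]{Sam}}]\label{mixing}
There is $\kappa>0$ such that, for all $f\in C_c(\tilde\Omega')$,
$$\lim_{t\to\infty}t^{(\codim W)/2}I_f(t)=\kappa\,\tilde\m'(f)^2.$$
\end{theorem}

\subsection*{Proof of Theorem \ref{anosov}}
Take a non-negative, non-zero $f\in C_c(\tilde\Omega')$. Since $W=\R u\oplus(W\cap\ker\psi_u)$, the integral $\int_\R f(x\exp tu)\,dt$ defines a function $F\in C_c(Z)$. By Fubini's theorem, the sum in Corollary \ref{green} is a positive constant times $\int_\R I_f(t)\,dt$. By Theorem \ref{mixing}, this integral is infinite exactly when $\codim W\le2$. \qed

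\end{document}
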